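# Biquotients with singly generated rational cohomology: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kapovitch–Ziller classification of simply connected biquotients whose rational cohomology ring is generated by one element. It uses neither Eschenburg's classification of free actions nor the classification in the homogeneous case.

## 1. Introduction

Let $G$ be a compact Lie group. A closed subgroup $H\subset G\times G$ acts on $G$ by $(h_1,h_2)g=h_1gh_2^{-1}$. If the action is free, the quotient $G/\!/H$ is called a *biquotient*.

**Theorem (Kapovitch–Ziller [KZ, Theorem A]).** *Let $M$ be a simply connected biquotient, not a point, such that $H^*(M;\mathbb Q)$ is generated by one element. Then $M$ is diffeomorphic to a compact rank one symmetric space or to one of the following.*

1. *For some $n\ge2$,*
$$SO(2n+1)/SO(2n-1),\qquad SO(2n+1)/(SO(2n-1)\times SO(2)),$$
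$$\Delta SO(2)\backslash SO(2n+1)/SO(2n-1),\qquad \Delta SU(2)\backslash SO(4n+1)/SO(4n-1).$$
2. $SU(3)/SO(3)$, $\ Sp(2)/Sp(1)_{10}$, $\ G_2/SU(2)_3$, $\ G_2/SO(3)_4$, $\ G_2/SO(3)_{28}$, $\ G_2/U(2)_3$, $\ G_2/SO(4)$.
3. $Sp(2)/\!/Sp(1)$, $\ G_2/\!/SU(2)$.

Subscripts are Dynkin indices. The group $SO(4)\subset G_2$ is $SU(2)_1\cdot SU(2)_3$, and $U(2)_j\subset SO(4)$ contains $SU(2)_j$. The symbol $\Delta$ denotes the embedding $A\mapsto\operatorname{diag}(1,A,\dots,A)$. In item 3, the left and right actions have indices $2,1$ for the Gromoll–Meyer sphere [GM], and $3,4$ for $G_2/\!/SU(2)$. These are the thirteen rows of Table B in the corrected arXiv version of [KZ], which includes the space $G_2/U(2)_3$ pointed out by DeVito.

**Previous proofs.** The only proof of the full theorem that I know is that of [KZ]. After reducing to a simple group $G$, it invokes three classifications:

- homogeneous spaces with singly generated rational cohomology [Be, O];
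- Eschenburg's classification of free torus actions of maximal rank on all classical and exceptional simple groups [E], summarized in [Z];
- Eschenburg's classification of free actions of rank one groups on groups of rank two [E].

Totaro [T] independently showed that a simply connected biquotient that is a rational sphere is homogeneous or appears in item 3. He deduced this from general structure theorems for biquotients. That result does not cover rational projective spaces.

**What is new.** The proof below uses none of these results. It treats homogeneous and inhomogeneous quotients together, and needs only the standard Lie theory listed in Section 2.

The main simplification is that free tori need not be classified. Apart from a case that gives spheres and the Cayley plane, we show directly that $H$ has a simple factor $K$ of corank one in $G$. At most one circle is then left to determine. If $K$ acts on one side, freeness of that circle forces *a linear function to take at most two values on a Weyl group orbit*, which is equation (4) below. If $K$ acts on both sides, a $2\times2$ determinant shows that there is no such circle.

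Several ingredients are known, and are proved here for completeness. The reduction in Lemma 1 follows [KZ], where it is credited in part to Wilking, and [T]. Comparison of degrees is a method of Onishchik, also used in [KZ, T]. Testing freeness on a maximal torus is due to Eschenburg. The table in Section 5 is a condensed form of the rank two calculations in [E, T].

## 2. Standard facts

A *simple group* is compact and simply connected, with simple Lie algebra. We use the identifications $B_2=C_2$ and $A_3=D_3$.

A *basic circle* in a simple group is a conjugate of the coroot $S^1\to G$ of a long root. Any two are conjugate. In $SU(N)$, $Sp(N)$ and $Spin(N)$, $N\geq 5$ in the last case, they have weights $(1,-1,0,\dots,0)$, $(1,0,\dots,0)$ and $(1,1,0,\dots,0)$.

A homomorphism of simple groups has index $1$ exactly when it takes basic circles to basic circles. The weights show that this holds for block inclusions of the groups just named, for $G_2$ acting on $\mathbb R^7$, and for the spin actions of $Spin(5)$ and $Spin(7)$ on $\mathbb R^8$.

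**Fact 1 (degrees; [Bo, FHT]).** A compact connected Lie group $G$ is rationally a product of spheres $S^{2e-1}$, where $e$ runs through a multiset $\deg G$ of size $\operatorname{rank}G$. The entries $1$ count circle factors and the entries $2$ count simple factors. For simple groups the degrees are as follows.

| Type | Degrees | Type | Degrees |
|---|---|---|---|
| $A_n$ | $2,3,\dots,n+1$ | $F_4$ | $2,6,8,12$ |
| $B_n,C_n$ | $2,4,\dots,2n$ | $E_6$ | $2,5,6,8,9,12$ |
| $D_n$ | $2,4,\dots,2n-2,\ n$ | $E_7$ | $2,6,8,10,12,14,18$ |
| $G_2$ | $2,6$ | $E_8$ | $2,8,12,14,18,20,24,30$ |

We write $h(G)$ for the largest degree.

**Fact 2 (small representations; Weyl's dimension formula, see [Bo]).** In the following ranges, these are all the nontrivial irreducible complex representations.

- For $SU(n)$, $n\ge3$, in dimension $\le n+1$: $\mathbb C^n$ and its dual.
- For $B_r$ and $C_r$, $r\ge2$, in dimension $\le2r+5$: the orthogonal representation $\mathbb C^{2r+1}$ of $B_r$, the symplectic representation $\mathbb C^{2r}$ of $C_r$, and the orthogonal representation $\mathbb C^8$ of $B_3$.
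- For $G_2$, in dimension $\le13$: the orthogonal representation $\mathbb C^7$.

The smallest nontrivial representations of $F_4,E_6,E_7,E_8$ have dimensions $26,27,56,248$. In an orthogonal representation, symplectic irreducibles have even multiplicity, and vice versa.

**Fact 3 ([BS]).** Up to conjugacy, the proper connected subgroups of maximal rank in simple groups that have simple Lie algebra are
$$D_n\subset B_n\ (n\ge3),\quad A_2\subset G_2,\quad B_4,D_4\subset F_4,\quad A_7\subset E_7,\quad A_8,D_8\subset E_8.$$
Each contains a long root, and so has index $1$.

**Fact 4 ([D]).** The nontrivial homomorphisms from $SU(2)$ to simple groups of rank two are listed below up to conjugacy. Each is given by its weights on the diagonal circle, with its index as a subscript. For $G_2$ we use the maximal torus of $SU(3)\subset G_2$.

| Group | Weyl group | Homomorphisms |
|---|---|---|
| $SU(3)$ | $S_3$ | $(1,-1,0)_1,\ (2,-2,0)_4$ |
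| $Sp(2)$ | signed permutations | $(1,0)_1,\ (1,1)_2,\ (3,1)_{10}$ |
| $G_2$ | $\pm S_3$ | $(1,-1,0)_1,\ (2,-1,-1)_3,\ (2,-2,0)_4,\ (6,-4,-2)_{28}$ |

**Fact 5 (familiar quotients; see [Ha]).** Each of
$$\frac{SU(n+1)}{SU(n)},\quad \frac{Sp(n)}{Sp(n-1)},\quad \frac{Spin(2n)}{Spin(2n-1)},\quad \frac{Spin(7)}{G_2},\quad \frac{Spin(9)}{Spin(7)}\qquad(n\ge2) \tag{S}$$
is the unit sphere of a representation over $\mathbb F=\mathbb C,\mathbb H,\mathbb R,\mathbb R,\mathbb R$, respectively. The fixed space of the isotropy group is one $\mathbb F$-line. In the last quotient, $Spin(7)$ acts on $\mathbb R^9$ as $\mathbb R^8\oplus\mathbb R$.

Also $G_2/SU(3)=S^6$ and $F_4/Spin(9)=\mathbb{OP}^2$. Finally, $G_2$ is transitive on orthonormal pairs in $\mathbb R^7$, which gives
$$G_2/SU(2)_1=SO(7)/SO(5),\qquad G_2/U(2)_1=SO(7)/(SO(5)\times SO(2)).$$

## 3. Reduction to a simple group, and the freeness test

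We allow actions $h\cdot g=f_1(h)gf_2(h)^{-1}$, given by homomorphisms $f_1,f_2:H\to G$, in which all points have the same finite stabilizer $Z$. Then $G\to M$ is a principal $H/Z$-bundle. The diffeomorphism type of $M$ is unchanged if we conjugate either $f_i$, interchange them, or compose both with an automorphism of $G$.

All homotopy groups below are tensored with $\mathbb Q$. If $\dim M=2d-1$, then $M$ is a rational sphere, and its only nonzero homotopy group is $\pi_{2d-1}=\mathbb Q$.

Otherwise $H^*(M;\mathbb Q)=\mathbb Q[a]/(a^{m+1})$, with $|a|=2k$ and $m\ge1$. The minimal model has the generator $a$ and one odd generator with differential $a^{m+1}$. So the nonzero homotopy groups are $\pi_{2k}=\mathbb Q$ and $\pi_{2d-1}=\mathbb Q$, where $d=k(m+1)$.

For connected $G$ and $H$, the bundle gives exact sequences
$$0\to\pi_{2e}M\to\pi_{2e-1}H\to\pi_{2e-1}G\to\pi_{2e-1}M\to0. \tag{1}$$

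**Lemma 1.** *We may assume that $G$ is simple and that $H$ is a product of circles and simple groups.*

*Proof.* The map $G^0/\!/H^0\to M$ is a local diffeomorphism of closed connected manifolds. Since $M$ is simply connected, it is a diffeomorphism. We may therefore pass to identity components at any stage.

Replace $G$ by a finite cover $P_1\times\dots\times P_s$ whose factors are circles or simple groups. Replace $H\subset G\times G$ by the identity component of its preimage.

By (1), the image of $\pi_*H$ is a hyperplane in $\bigoplus_i\pi_*P_i$. If $s\ge2$, it projects onto some summand, say $\pi_*P_1$. The orbit map $H\to P_1$ then pulls back the exterior generators of $H^*(P_1;\mathbb Q)$ to part of a system of exterior generators of $H^*(H;\mathbb Q)$. Their product is nonzero. Thus the top class of $P_1$ has nonzero pullback, and the orbit map is onto.

Consequently $M=(P_2\times\dots\times P_s)/\!/H'$, where $H'$ is the stabilizer of $1\in P_1$. All stabilizers of this action still equal $Z$. Repeating, we reach $s=1$. The remaining factor is not a circle, since $\dim M\ge2$. Finally, replace $H$ by a finite cover. ∎

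Put $n=\operatorname{rank}G$. By (1),
$$\begin{aligned}\deg G&=\deg H\sqcup\{d\}&&\text{if $\dim M$ is odd},\\ \deg G\sqcup\{k\}&=\deg H\sqcup\{d\}&&\text{if $\dim M$ is even}.\end{aligned}\tag{2}$$

A factor of $H$ *acts on the left* if $f_1$ is nontrivial on it, and *on the right* if $f_2$ is. Since $Z$ is finite, each factor acts on at least one side.

Conjugate the $f_i$ so that both map a maximal torus $T_H$ of $H$ into a maximal torus $T$ of $G$. Let $W$ be the Weyl group of $G$. We also write $f_i$ for the maps of Lie algebras.

**Lemma 2.**

(a) *A simple factor of $H$ cannot act on both sides with index $1$. Nor can one simple factor act only on the left and another only on the right, both with index $1$.*

(b) *For every $w\in W$, the homomorphism $T_H\to T$, $t\mapsto f_1(t)\,w(f_2(t))^{-1}$, has kernel $Z\cap T_H$.*

(c) *If $\operatorname{rank}H=n$, then $|\det(f_1-wf_2)|$, computed in fixed bases of $\mathfrak t_H$ and $\mathfrak t$, is nonzero and independent of $w$.*

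*Proof.* (a) Take a basic circle of the factor, or the diagonal of basic circles of the two factors. Its left and right images are conjugate, so it fixes a point of $G$. This contradicts the finiteness of $Z$.

(b) The kernel is the stabilizer in $T_H$ of a representative of $w$ in $G$.

(c) In bases of the integral lattices, the absolute determinant is the order of the kernel in (b). ∎

## 4. The factor of corank one

**Proposition 3.** *Either $M$ is diffeomorphic to a sphere or to $\mathbb{OP}^2$, or*
$$H=K\quad\text{or}\quad H=K\times L,\qquad \deg G=\deg K\sqcup\{d\}, \tag{3}$$
*where $K$ is simple and $L$ is $S^1$ or $SU(2)$.*

*Proof.* We count the entries $1$ and $2$ in (2). If $d=2$, then either $H$ is trivial and $M=SU(2)$, or $M$ is a simply connected surface. So let $d\ge3$. If $\dim M$ is odd or $k=1$, the count gives (3).

**Suppose $k\ge3$.** Then $H$ is simple of rank $n$, and its degrees differ from those of $G$ in exactly one place. Each nontrivial $f_i$ has its image in the list of Fact 3, so $H$ acts on only one side by Lemma 2(a). In that list, only $D_n\subset B_n$, $A_2\subset G_2$ and $B_4\subset F_4$ change just one degree. Hence $M$ is $S^{2n}$, $S^6$ or $\mathbb{OP}^2$.

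**Suppose $k=2$.** Then $d$ is even and $H=K\times K'$ has two simple factors. If one has rank one, we obtain (3). Assume that both have rank at least two. Then $n\ge4$, and both have rank at most $n-2$.

If $G$ is exceptional, it has no degree $3$ or $4$, so both factors are exceptional. Neither is $E_8$, so both have the degree $6$. But $G$ has it at most once.

Next, the number of even degrees minus the number of odd degrees is the same for $G$ and $H$. This number is $0$ or $1$ in type $A$, and at least $2$ for all other simple groups. If $G$ has type $A$, then so do both factors, and both have the degree $3$. But $G$ has it only once.

Thus $G$ is $B_n$, $C_n$ or $D_n$. Arrange that $h(K)\ge h(K')$. Only one degree of $G$ is missing from $H$, so $h(K)\ge2n-4$. Equality requires $G=D_n$ and $d=2n-2$.

- If $K$ is classical, then $h(K)\le2\operatorname{rank}K\le2n-4$. So $G=D_n$, $K$ is $B_{n-2}$ or $C_{n-2}$, and $\deg K'=\{2,n\}$. Hence $n=4$ or $6$.
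- If $K$ is exceptional, it has a nontrivial representation of dimension at most $2n+1\le h(K)+5$. By Fact 2, $K=G_2$, and so $n\le5$. The value $n=5$ would give $\deg K'=\{2,4,5\}$, which is impossible. Hence $n=4$ and $K'=B_2$.

So either $H$ has a factor $G_2$, or $G=D_4$ and $H=B_2\times B_2$. In both cases, the ratios of root lengths show that the root system of $H$ does not embed in that of $G$. As the ranks are equal, neither $f_i$ can be nontrivial on both factors. Therefore one factor acts only on the left and the other only on the right.

By Fact 2, there are no nontrivial maps $G_2\to C_4$ or $C_4\to D_6$. In the remaining cases $G$ is $Spin(8)$, $Spin(9)$ or $Spin(12)$. By Fact 2 again, up to trivial summands, a factor $B_2$ acts by $\mathbb R^5$ or $\mathbb R^8$, a factor $G_2$ by $\mathbb R^7$, and a factor $B_4$ by $\mathbb R^9$. All these have index $1$, contradicting Lemma 2(a). ∎

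From now on we assume (3). If $n=2$, then $K=SU(2)$, and Fact 4 lists its maps to $G$. The next lemma covers higher rank.

**Lemma 4.** *If $n\ge3$, every nontrivial homomorphism $K\to G$ has index $1$. Up to an automorphism of $G$, its image is one of the isotropy groups in* (S), *or the block $Spin(2n-1)\subset Spin(2n+1)$.*

*Proof.* The group $K$ has rank $r=n-1\geq 2$, and $\deg K\subset\deg G$. We apply Fact 1.

- If $K=A_{n-1}$, the degree $3$ forces $G=A_n$.
- If $K=B_{n-1}$ or $C_{n-1}$, the degrees $4$ and $2n-2$ force $G=B_n$, $C_n$ or $D_n$.
- If $K=G_2$, then $G=B_3$ or $C_3$.
- The case $K=D_{n-1}$ with $n\ge5$ is impossible. For odd $n$, it has a repeated degree and $G$ has none. For even $n$, the degrees $4$ and $n-1$ force $G=A_n$, but $2n-4>n+1$.
- The cases $K=F_4,E_6,E_7,E_8$ are impossible. No simple group of the next rank has the degrees $\{12\}$, $\{9\}$, $\{6,18\}$, $\{30\}$, respectively.

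Restrict the defining representation of $G$ to $K$, and use Fact 2. In the first case the image is the standard $SU(n)\subset SU(n+1)$.

In the next two cases the representation has dimension at most $2r+3<4r$. It therefore has exactly one nontrivial summand, which has the same type, orthogonal or symplectic, as the whole representation. This gives the block inclusions, $G_2\subset Spin(7)$, and the spin representation of $Spin(7)$ in $Spin(8)$ or $Spin(9)$. In $Spin(8)$, triality turns the spin inclusion into the block inclusion. All these maps have index $1$. ∎

Fix an invariant inner product on $\mathfrak g$. When $L$ is present, let $u$ span the Lie algebra of its maximal torus. Since $u$ commutes with $\mathfrak k=[\mathfrak k,\mathfrak k]$, we have
$$f_i(u)\perp f_i(\mathfrak k)\qquad(i=1,2).$$
Also, $f_i$ is trivial on $L$ exactly when $f_i(u)=0$.

## 5. The case where $K$ acts on both sides

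By Lemmas 2(a) and 4, we have $n=2$ and $K=SU(2)$. Let $x,y\in\mathfrak t$ be the weight vectors of $f_1|_K$ and $f_2|_K$, as in Fact 4.

By Lemma 2(b), the greatest common divisor of the coordinates of $x-wy$ is independent of $w$. It is $1$ or $2$, because $Z\cap K$ is a finite normal subgroup of $SU(2)$. This excludes equal indices, and also the following pairs.

| $G$ | Indices | $x-wy$ |
|---|---|---|
| $SU(3)$, $G_2$ | $4,1$ | $(2,-2,0)-(-1,1,0)=3(1,-1,0)$ |
| $Sp(2)$ | $10,1$ | $(3,1)-(0,1)=3(1,0)$ |
| $Sp(2)$ | $10,2$ | $(3,1)-(-1,1)=4(1,0)$ |
| $G_2$ | $28,1$ | $(6,-4,-2)-(0,-1,1)=3(2,-1,-1)$ |
| $G_2$ | $28,3$ | $(6,-4,-2)-(1,1,-2)=5(1,-1,0)$ |
| $G_2$ | $28,4$ | $(6,-4,-2)-(0,2,-2)=6(1,-1,0)$ |
| $G_2$ | $3,1$ | $(2,-1,-1)-(0,1,-1)=2(1,-1,0)$, but $(2,-1,-1)-(1,-1,0)=(1,0,-1)$ |

Only the indices $\{2,1\}$ in $Sp(2)$ and $\{3,4\}$ in $G_2$ remain. If $H=K$, these give the two spaces in item 3.

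We show that $L$ cannot be present. Let $J$ be rotation of the plane $\mathfrak t$ by a right angle. By orthogonality, $f_1(u)=\alpha Jx$ and $f_2(u)=\beta Jy$ for some real $\alpha,\beta$. For $w\in W$ with $\det w=\varepsilon$ we have $wJ=\varepsilon Jw$. Using $\det(p,Jq)=\langle p,q\rangle$, we get
$$\begin{aligned}\det(f_1-wf_2)&=\langle x-wy,\ \alpha x-\varepsilon\beta\,wy\rangle\\ &=\alpha|x|^2+\varepsilon\beta|y|^2-(\alpha+\varepsilon\beta)\langle x,wy\rangle.\end{aligned}$$

The rotations in $W$ form a group of order $4$ or $6$, which contains $-1$. So for each $\varepsilon=\pm1$, we can choose $w$ of determinant $\varepsilon$ with $\langle x,wy\rangle\ne0$. Comparing $w$ with $-w$ in Lemma 2(c) gives
$$(\alpha|x|^2+\varepsilon\beta|y|^2)(\alpha+\varepsilon\beta)=0.$$
Adding the equations for $\varepsilon=1$ and $\varepsilon=-1$ gives $\alpha^2|x|^2+\beta^2|y|^2=0$. Hence $\alpha=\beta=0$, and $L$ acts trivially. This is a contradiction.

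## 6. The case where $K$ acts on one side

We may assume that $K$ acts only on the right, and we also write $K$ for its image in $G$. Then $M$ is $G/K$ or its quotient by $L$. By Lemma 4 and Fact 4, there are three possibilities.

- **(S)** $G/K$ is one of the spheres in Fact 5.
- **(V)** $G/K=SO(2n+1)/SO(2n-1)$. For $n=2$, this is the subgroup of index $2$ in $Sp(2)=Spin(5)$.
- **(E)** $K$ is $SO(3)\subset SU(3)$, $Sp(1)_{10}\subset Sp(2)$, or one of the four subgroups of $G_2$.

All these spaces $G/K$ occur in the theorem, since $G_2/SU(2)_1=SO(7)/SO(5)$. It remains to treat $H=K\times L$.

Let $\nu\in\mathfrak t$ be a unit normal to the hyperplane $f_2(\mathfrak t_K)$. Put $x=f_1(u)$. By orthogonality, $f_2(u)=c\nu$ for some real $c$.

The map $w^{-1}f_1-f_2$ equals $-f_2$ on $\mathfrak t_K$, and it sends $u$ to $w^{-1}x-c\nu$. Its determinant is therefore a fixed multiple of the $\nu$-component of that vector. By Lemma 2(c), there is $\delta>0$ such that
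$$\boxed{\ |\langle x,w\nu\rangle-c|=\delta\quad\text{for all }w\in W.\ } \tag{4}$$

**Case (S).** Identify $gK$ with $gv$, where $v$ is a unit vector with stabilizer $K$. For $l\in L$, the element $f_2(l)$ commutes with $K$, so it preserves the fixed line $v\mathbb F$. Write $f_2(l)^{-1}v=v\lambda(l)$. Then $l$ acts on the sphere by the real-linear map
$$p\mapsto f_1(l)\,p\,\lambda(l).$$

Modulo its finite kernel, $L$ acts freely. So all weights of a maximal circle of the effective group are $\pm1$. This group is not $SO(3)$, whose representations all have a zero weight. The action is thus scalar multiplication by $S^1$ on a complex vector space, or by $Sp(1)$ on a quaternionic one. Hence $M$ is a complex or quaternionic projective space.

**Case (V).** Here $W\nu=\{\pm e_1,\dots,\pm e_n\}$, so (4) reads
$$|x_i-c|=|x_i+c|=\delta\qquad(1\le i\le n).$$
Either $x=0$, or $c=0$ and $x=(\pm\delta,\dots,\pm\delta)$.

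If $x=0$, then $L$ acts only on the right, through the connected centralizer $SO(2)$ of $SO(2n-1)$. So $M=SO(2n+1)/(SO(2n-1)\times SO(2))$.

Otherwise $L$ acts only on the left, and its maximal torus maps onto a conjugate of $\Delta SO(2)$. For $L=S^1$, this gives $\Delta SO(2)\backslash SO(2n+1)/SO(2n-1)$.

For $L=SU(2)$, the weights on $\mathbb C^{2n+1}$ are $j$ and $-j$, each $n$ times, and $0$ once, for some $j\geq1$. So the nontrivial summands are $n$ copies of $\mathbb C^2$ or $n$ copies of $\mathbb C^3$. The latter would give $n\ge2$ zero weights. Thus they are copies of $\mathbb C^2$, and $n$ is even because the representation is real. Hence
$$M=\Delta SU(2)\backslash SO(2n+1)/SO(2n-1),\qquad n\text{ even}.$$
For $n\ge4$ this is in item 1. For $n=2$, the factor $L$ acts on one side of $Sp(2)$ with index $1$. Interchanging $K$ with $L$, and left with right, then puts us in case (S).

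**Case (E).** The subgroups $SO(3)\subset SU(3)$ and $Sp(1)_{10}\subset Sp(2)$ act irreducibly on $\mathbb C^3$ and $\mathbb C^4$. Their centralizers are therefore finite, so $c=0$ for both.

For $SO(3)\subset SU(3)$, the orbit $W\nu$ consists of three vectors with sum zero, since $\nu$ is proportional to $(1,1,-2)$. By (4), three numbers $\pm\delta$ would have sum zero, which is impossible.

In the other cases $W\nu$ has at least six points. Indeed, for $Sp(1)_{10}$ the vector $\nu$ is proportional to $(1,-3)$, and for $G_2$ every nonzero orbit has at least six points. If $x\ne0$, then (4) places $W\nu$ on two lines, which meet the unit circle in at most four points. Hence $x=0$. This excludes $Sp(1)_{10}$, since $x=0$ and $c=0$ contradict (4).

So $G=G_2$ and $M=G_2/f_2(H)$. The group $K$ is normal in the maximal rank subgroup $f_2(H)$. It is therefore a root subgroup, $SU(2)_1$ or $SU(2)_3$. The connected centralizer of either of these is the other, so $f_2(H)$ is conjugate to $SO(4)$, $U(2)_3$ or $U(2)_1$. The first two quotients are in item 2. By Fact 5, the third is $SO(7)/(SO(5)\times SO(2))$, which is in item 1.

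This completes the proof of the theorem. ∎

## References

[Be] A. L. Besse, *Manifolds all of whose geodesics are closed*, Springer, 1978.

[BS] A. Borel and J. de Siebenthal, Les sous-groupes fermés de rang maximum des groupes de Lie clos, *Comment. Math. Helv.* 23 (1949), 200–221.

[Bo] N. Bourbaki, *Lie groups and Lie algebras*, Chapters 4–6 and 7–9, Springer, 2002 and 2005.

[D] E. B. Dynkin, Semisimple subalgebras of semisimple Lie algebras, *Amer. Math. Soc. Transl.* (2) 6 (1957), 111–244.

[E] J.-H. Eschenburg, *Freie isometrische Aktionen auf kompakten Lie-Gruppen mit positiv gekrümmten Orbiträumen*, Schriftenreihe Math. Inst. Univ. Münster (2) 32, 1984.

[FHT] Y. Félix, S. Halperin and J.-C. Thomas, *Rational homotopy theory*, Springer, 2001.

[GM] D. Gromoll and W. Meyer, An exotic sphere with nonnegative sectional curvature, *Ann. of Math.* 100 (1974), 401–406.

[Ha] F. R. Harvey, *Spinors and calibrations*, Academic Press, 1990.

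[KZ] V. Kapovitch and W. Ziller, Biquotients with singly generated rational cohomology, *Geom. Dedicata* 104 (2004), 149–160; corrected version, arXiv:math/0210231.

[O] A. L. Onishchik, *Topology of transitive transformation groups*, Johann Ambrosius Barth, 1994.

[T] B. Totaro, Cheeger manifolds and the classification of biquotients, *J. Differential Geom.* 61 (2002), 397–451; arXiv:math/0210247.

[Z] W. Ziller, *On Eschenburg's Habilitation on biquotients*, notes by M. Kerin, arXiv:0909.0167.
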